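\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\title{On turning waves for the inhomogeneous Muskat problem:\\ a proof by scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, with no computer assistance, of the bifurcation theorem of
G\'omez-Serrano and Granero-Belinch\'on for turning waves in a confined porous medium with
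two permeabilities. We use small copies of one explicit family of curves. To leading order,
the medium acts on such a wave through a single number, a fourth derivative of the regular
part of the Green function, and this number increases with the permeability contrast. It
follows that the curve separating turning from not turning can be prescribed. The same
expansion gives their theorems on the homogeneous and the unconfined Muskat problems.
\end{abstract}

\section{Introduction}

This paper concerns the interface $z(\al,t)=(z_1,z_2)$ between two incompressible fluids of
equal viscosity in a porous medium. The upper fluid has density $\rho^1$ and the lower one
has density $\rho^2>\rho^1$. With viscosity and gravity equal to one, the equations are
\begin{equation}\label{darcy}
v/\kappa=-\nabla P-(0,\rho),\qquad \nabla\cdot v=0,\qquad \partial_t\rho+v\cdot\nabla\rho=0 .
\end{equation}
The medium is the plane $\RR^2$, the cylinder $\TT\times\RR$, or the strip
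$\RR\times(-\pi/2,\pi/2)$ with impervious walls (the \emph{confined} case). The permeability
$\kappa$ equals $\kappa^1$ above the line $y=-h$ and $\kappa^2$ below it, and the interface
lies above this line. The question is whether an interface with a vertical tangent turns
over or becomes a graph, and how the answer depends on the medium.

For constant permeability and infinite depth, local existence for graphs was proved in
\cite{CG}. Turning waves were discovered by Castro, C\'ordoba, Fefferman, Gancedo and
L\'opez-Fern\'andez \cite{CCFGL}, who reduced the question to the sign of an integral. We use
their reduction. In \cite{CGZ} this integral is evaluated for explicit piecewise polynomial
curves, to produce solutions that change regime twice.

The confined problem was studied in \cite{CGO}, which gives numerical evidence that walls
favour turning. The problem with two permeabilities was treated in \cite{BCG}, where turning
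is proved for a restricted range of the parameters.

G\'omez-Serrano and Granero-Belinch\'on \cite{GG} proved that both the walls and the
permeabilities can decide the outcome; see also the survey \cite{GS}. Their most general
result is a bifurcation diagram for the confined, inhomogeneous problem. Its proof reduces a
fourfold integral to a double one by residues, and then encloses it by interval arithmetic
on 5960 rectangles of parameters, at a cost of about 30 hours on each of eight cores. We know
of no earlier proof without a computer.

Here we prove this result by hand. The theorem asserts the existence of a family of initial
data, and we choose a different family from that of \cite{GG}. It consists of waves of size
$\ep$ with a shape parameter $\lambda$. Up to a positive factor, the quantity whose sign
decides the turning is
\[
J(\lambda)+\ep^4\sigma M(\lambda)+O(\ep^5).
\]
The function $J$ is affine and changes sign, $M$ is negative, and $\sigma$ depends only on
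the medium and increases with the permeability contrast. So the sign changes at most once as
the contrast grows, and $\lambda$ can be chosen to place the change where we wish.

In Section \ref{sec:contour} we write the contour equation with the Green function of the
medium. The theorems are stated in Section \ref{sec:results} and proved in Section
\ref{sec:proofs}. Beyond textbook analysis, the only result we quote is the abstract
Cauchy--Kowalevski theorem.

\medskip\noindent\textbf{Notation:} we write $(a,b)^\perp=(-b,a)$, $\ell=\pi/2$ and
\[
\K=\frac{\kappa^1-\kappa^2}{\kappa^1+\kappa^2}\in(-1,1).
\]
Our $h$ is the $h_2$ of \cite{GG}. The unit of time is fixed by
$\kappa^1(\rho^2-\rho^1)=2\pi$. Primes on curves are derivatives in $\al$, and $c,C$ are
positive constants that may change from line to line.

\section{The contour equation}\label{sec:contour}

Write $v=\nabla^\perp\psi$. The curl of Darcy's law gives
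\[
\nabla\cdot(\kappa^{-1}\nabla\psi)=-\partial_x\rho
=-(\rho^2-\rho^1)\int z_2'(\beta)\,\delta_{z(\beta)}\,d\beta ,
\]
with $\psi=0$ on the walls, if there are any. Let $\Gamma(p,q)$ be the Green function,
normalized by $\kappa^1\nabla\cdot(\kappa^{-1}\nabla\Gamma)=2\pi\delta_q$; derivatives act on
$p$. The interface then moves according to
\begin{equation}\label{contour}
\partial_tz(\al)=-\,\mathrm{P.V.}\!\int\nabla^\perp\Gamma\big(z(\al),z(\beta)\big)\,
z_2'(\beta)\,d\beta .
\end{equation}
In \cite{BCG,GG} a tangential velocity is added, which changes only the parametrization.

For $p=(x,y)$ and $q=(\mu,\nu)$ in the upper layer, put $X=x-\mu$ and define $H$ and
$\sigma$ by
\[
\Gamma=\tfrac12\log\big(X^2+(y-\nu)^2\big)+H(X,y,\nu),\qquad \sigma=\partial_X^4H(0,0,0).
\]
The function $H$ is even in $X$ and harmonic in $(X,y)$. We postpone the cylinder to Section
\ref{sec:unconf}. In the plane, the method of images gives
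\begin{equation}\label{plane}
H=-\tfrac{\K}{2}\log\big(X^2+(y+\nu+2h)^2\big).
\end{equation}

In the strip we use the Fourier transform in $X$, as in \cite{BCG}. For $\K=0$ the Green
function is
\[
\Gamma_0=\frac12\log\frac{\cosh X-\cos(y-\nu)}{\cosh X+\cos(y+\nu)} .
\]
For $y<\nu$, its coefficient of $e^{i\xi X}$ is $-A\sinh\xi(\ell+y)$, where
$A=\sinh\xi(\ell-\nu)/(\xi\sinh\pi\xi)$. For general $\K$ we add $B\sinh\xi(\ell-y)$ above
the jump and take a multiple of $\sinh\xi(\ell+y)$ below it. With $h_\pm=\ell\pm h$, the
continuity of $\Gamma$ and $\kappa^{-1}\partial_y\Gamma$ at $y=-h$ reads
\[
B\big(\kappa^1\sinh\xi h_+\cosh\xi h_-+\kappa^2\cosh\xi h_+\sinh\xi h_-\big)
=(\kappa^1-\kappa^2)A\sinh\xi h_-\cosh\xi h_- .
\]
Hence $\Gamma=\Gamma_0+R$ in the upper layer, where
\begin{equation}\label{R}
R=\int_\RR e^{i\xi X}\,
\frac{\K\sinh((\pi-2h)\xi)}{\sinh\pi\xi+\K\sinh2h\xi}\;
\frac{\sinh\xi(\ell-y)\,\sinh\xi(\ell-\nu)}{\xi\sinh\pi\xi}\,d\xi .
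\end{equation}
By convexity, $\sinh2h\xi\le\frac{2h}{\pi}\sinh\pi\xi$ for $\xi\ge0$. So \eqref{R} makes sense
whenever $0<h<\pi/2$ and $2h|\K|<\pi$, and we call such pairs $(h,\K)$ \emph{allowed}. In the
plane, all pairs with $h>0$ are allowed. Values $|\K|\ge1$ will serve only as auxiliary
parameters.

\begin{lem}\label{lem:kernel}
Let $Q$ be a compact set of allowed pairs, let $\eta=\frac12\min(1,\min_Qh)$, and let
$U=\{(X,y,\nu)\in\CC^3:|\im X|,|y|,|\nu|<\eta\}$. In the plane and in the strip, $H$ is
holomorphic in $U$ and smooth in $(h,\K)$. Its derivatives of order $j\ge1$ in $(X,y,\nu)$
satisfy
\[
|\partial^jH|\le C_j(1+|X|)^{-\min(j,2)}\quad\text{on }U\times Q,
\]
and so do their derivatives in $(h,\K)$. Moreover, $\partial_\K\sigma>0$. For $\K=0$ we have
$\sigma=0$ in the plane and $\sigma=7/60$ in the strip.
\end{lem}

\begin{proof}
In the plane this follows from \eqref{plane}, which gives $\sigma=6\K/(2h)^4$.

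In the strip, the identities
\[
\cosh X-\cos Y=2\sinh\tfrac{X+iY}2\sinh\tfrac{X-iY}2,\qquad
\cosh X+\cos Y=2\cosh\tfrac{X+iY}2\cosh\tfrac{X-iY}2
\]
show that $H_0=\Gamma_0-\frac12\log(X^2+(y-\nu)^2)$ is holomorphic near $\overline U$. It
satisfies the bounds because $\Gamma_0$ and its derivatives decay exponentially as
$|\re X|\to\infty$. The factor multiplying $e^{i\xi X}$ in \eqref{R} is smooth in $\xi$. It
and each of its derivatives are bounded by a polynomial times $e^{-(2h-2\eta)|\xi|}$, while
$|e^{i\xi X}|\le e^{\eta|\xi|}$. Thus $R$ is holomorphic in $U$, and integrating by parts
twice in $\xi$ gives the bounds. Finally,
\[
H_0(X,0,0)=\log\frac{\tanh(X/2)}{X}=-\log2-\frac{X^2}{12}+\frac{7X^4}{1440}+\cdots
\]
gives the value $7/60$, and differentiating \eqref{R} gives
\[
\partial_\K\sigma=\int_\RR
\frac{\xi^3\sinh((\pi-2h)\xi)\,\sinh^2\ell\xi}{(\sinh\pi\xi+\K\sinh2h\xi)^2}\,d\xi>0.
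\qedhere
\]
\end{proof}

\section{Statement of the results}\label{sec:results}

\begin{defi}
A curve with a vertical tangent \emph{turns} if, for some $T>0$, the solution starting from
it is a graph for $-T<t<0$ and is not a graph for $0<t<T$. It \emph{recoils} if, for some
$T>0$, the solution is a graph for $0<t<T$. It does so \emph{unconditionally} if this holds
for all $\K\in(-1,1)$ with the same $T$.
\end{defi}

\begin{defi}
The permeabilities \emph{help} the formation of singularities if the curve recoils for
$\K=0$ and turns for some other $\K$. They \emph{prevent} it if the curve turns for $\K=0$
and recoils for some other $\K$.
\end{defi}

The following are the four theorems of \cite{GG}, with the same numbering. The first one
compares the two homogeneous problems.

\begin{teo}\label{t1}
For $\K=0$, there is a family of analytic curves, flat at infinity, that turn in the strip
and recoil in the plane.
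\end{teo}

The next two concern the unconfined, inhomogeneous problem.

\begin{teo}\label{t2}
For every $h>0$ there are three families of analytic curves in the cylinder such that
(a) those of the first turn unconditionally, (b) for the second the permeabilities help the
formation of singularities, and (c) for the third they prevent it. In cases (b) and (c),
each curve has a unique threshold $K^*$: it recoils for $\K<K^*$ and turns for $\K>K^*$.
\end{teo}

\begin{teo}\label{t3}
The same holds in the plane, with curves that are flat at infinity.
\end{teo}

The main theorem is the bifurcation diagram for the confined, inhomogeneous problem.

\begin{teo}\label{t4}
There is a family of analytic curves $z(\al,h)$ in the strip, $0.25\le h\le1.25$, flat at
infinity and smooth in $h$, with the following properties.
\begin{enumerate}[(a)]
\item
\begin{enumerate}[1.]
\item If $0.25<h<0.648$, the curve recoils unconditionally.
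\item If $0.676<h<0.686$, the permeabilities help the formation of singularities.
\item If $0.715<h<0.738$, the permeabilities prevent the formation of singularities.
\item If $0.77<h<1.25$, the curve turns unconditionally.
\end{enumerate}
\item There is a $C^1$ curve $(h,\K(h))$ in $[0.648,0.77]\times(-1,1)$ such that, wherever
$\K(h)$ is defined, $z(\cdot,h)$ recoils for $\K<\K(h)$ and turns for $\K>\K(h)$.
\end{enumerate}
\end{teo}

\begin{rem}
We prove more: the separating curve can be any smooth function of $h$ with allowed values
(Proposition \ref{prop}). The numbers in Theorem \ref{t4} enter only in the choice of this
function. We make no assertion about the particular curves computed in \cite{GG}, nor about
the corollary on water waves given there.
\end{rem}

\section{Proof of the Theorems}\label{sec:proofs}

We begin with the reduction to a sign, which is due to \cite{CCFGL} in the homogeneous case.
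We include a proof because we need it uniformly in $\K$. The use of the Cauchy--Kowalevski
theorem for vortex sheets goes back to \cite{SSBF}.

Let $\B_r$ be the Banach space of holomorphic maps $u:\{|\im\al|<r\}\to\CC^2$ that tend to
zero as $\re\al\to\pm\infty$, with the norm
\[
\|u\|_r=\sup\,(1+(\re\al)^2)\,|u'(\al)| .
\]
Note that $|u|\le\pi\|u\|_r$. Fix $Q$ and $\eta$ as in Lemma \ref{lem:kernel}. We call a real
odd curve $z$ \emph{admissible} if $z-(\al,0)$ belongs to some $\B_r$ and, on the real line,
\[
z_1'(0)=0,\qquad z_1'(\al)\ge c\min(\al^2,1),\qquad z_2'(0)>0,\qquad \sup|z_2|<\eta .
\]
For such a curve we set $E(\mu,\nu)=\partial_y^2H(\mu,0,\nu)$ and
\begin{equation}\label{V}
V=z_2'(0)\left(\int_\RR\frac{2z_1z_1'z_2}{(z_1^2+z_2^2)^2}\,d\beta
+\int_\RR E(z)\,z_2'\,d\beta\right).
\end{equation}

\begin{lem}\label{lem:crit}
Let $z^0$ be admissible. There are $T,C>0$, independent of $(h,\K)\in Q$, such that
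\eqref{contour} has a unique analytic solution for $|t|\le T$ with $z(\cdot,0)=z^0$, and
\[
\Big|\inf_\al z_1'(\al,t)-tV\Big|\le Ct^2 .
\]
In particular, $z^0$ turns if $V<0$ and recoils if $V>0$, on a time interval that is uniform
as long as $|V|$ is bounded below.
\end{lem}

\begin{proof}
\emph{Existence.} Write $z=(\al,0)+u$. On the real line
$|z^0(\al)-z^0(\beta)|\ge c|\al-\beta|$: use $z^0_2$ if both points are near $0$, and $z^0_1$
otherwise. Take $r_0$ and $\theta$ small, $r\le r_0$ and $\|u-u^0\|_r<2\theta$. For
$|\im\al|,|\im\beta|<r$, the difference quotient $\int_0^1z'(\beta+s(\al-\beta))\,ds$ is
within $O(r_0+\theta)$ of that of $z^0$ at $(\re\al,\re\beta)$. So, with
$X=z_1(\al)-z_1(\beta)$ and $Y=z_2(\al)-z_2(\beta)$, we have $|X\pm iY|\ge c|\al-\beta|$.
Also $(X,z_2(\al),z_2(\beta))\in U$ and $|\al-\beta|\le|X|+C$. By Lemma \ref{lem:kernel},
\begin{equation}\label{kb}
|\nabla^j\Gamma(z(\al),z(\beta))|\le C|\al-\beta|^{-j},\qquad j=1,2 .
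\end{equation}
The integrand in \eqref{contour} is thus holomorphic in $\beta$, except for a simple pole at
$\al$. The principal value is the mean of the integrals passing above and below the pole, so
\eqref{contour} reads $\partial_tu=F(u)$, where
\[
F(u)(\al)=-\frac12\sum_\pm\int_{\RR\pm i\gamma}
\nabla^\perp\Gamma\big(z(\al),z(\beta)\big)\,z_2'(\beta)\,d\beta,
\qquad|\im\al|<\gamma<r .
\]
This function does not depend on $\gamma$, is holomorphic in $\al$, and tends to zero at
infinity. Let $|\im\al|<r'<r$, and put $d=(r-r')/2$, $\gamma=r'+d$ and $a=\re\al$. By
\eqref{kb} and the formula for the convolution of two Poisson kernels,
\[
|\partial_\al F(u)(\al)|\le C\int_\RR\frac{ds}{(1+s^2)((a-s)^2+d^2)}
=\frac{C\pi(1+d)}{d\,(a^2+(1+d)^2)} .
\]
Since $F$ is holomorphic along complex lines in $u$, Cauchy's estimate turns this bound into
a Lipschitz bound on the ball of radius $\theta$ about $u^0$. On that ball,
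\begin{equation}\label{ck}
\|F(u)\|_{r'}\le\frac C{r-r'},\qquad
\|F(u)-F(\tilde u)\|_{r'}\le\frac{C\|u-\tilde u\|_r}{r-r'}\qquad(0<r'<r\le r_0).
\end{equation}
Nishida's theorem \cite{N} states the following for any scale of Banach spaces with
$\|\cdot\|_{r'}\le\|\cdot\|_r$. If \eqref{ck} holds, then $\partial_tu=F(u)$, $u(0)=u^0$ has a
unique solution which, for each $r<r_0$, is $C^1$ in $\B_r$ and stays in the ball for
$|t|<\tau(r_0-r)$. Here $\tau>0$ depends only on $C$, $\theta$ and $r_0$. We apply it to the
functions that are real on $\RR$, a class preserved by $F$.

\emph{The infimum.} By \eqref{ck}, for $|t|\le T=\tau r_0/5$ we have
$\|u(t)-u^0\|_{r_0/2}\le C|t|$, and then $\|F(u(t))-F(u^0)\|_{r_0/4}\le C|t|$. Put
$V_0=\partial_\al F_1(u^0)(0)$ and $m=\min(|\al|,1)$. As $\partial_\al F_1(u^0)$ is bounded and
Lipschitz on $\RR$,
\[
z_1'(\al,t)=(z_1^0)'(\al)+tV_0+O(|t|m+t^2).
\]
Since $cm^2-C|t|m\ge-C't^2$, the right side is at least $tV_0-Ct^2$. At $\al=0$ it is at most
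$tV_0+Ct^2$.

\emph{The value of $V_0$.} Write $z$ for $z^0$. Since $z(0)=0$ and $z_1'(0)=0$,
\[
V_0=\frac{z_2'(0)}2\sum_\pm\int_{\RR\pm i\gamma}
\left(\frac{z_1^2-z_2^2}{(z_1^2+z_2^2)^2}+E(z)\right)z_2'\,d\beta .
\]
Now use
\[
\frac{(z_1^2-z_2^2)\,z_2'}{(z_1^2+z_2^2)^2}
=\left(\frac{z_2}{z_1^2+z_2^2}\right)'+\frac{2z_1z_1'z_2}{(z_1^2+z_2^2)^2}.
\]
The derivative integrates to zero. The last term is $O(\beta^2)$ at the origin, so both
contours can be moved back to $\RR$. This gives $V_0=V$.
\end{proof}

\subsection{A family of small waves}\label{sec:waves}

For $\lambda,\delta>0$ consider the profile
\begin{equation}\label{Z}
Z_1(\al)=\frac{\al^3}{\al^2+\lambda},\qquad
Z_2(\al)=\frac{\al(1-\al^2)}{\al^2+\lambda}\,e^{-\delta\al^2},
\end{equation}
and the integrals
\[
J(\lambda)=\int_\RR\frac{2Z_1Z_1'Z_2}{(Z_1^2+Z_2^2)^2}\,d\al,\qquad
M(\lambda)=\int_\RR Z_1Z_1'Z_2\,d\al .
\]
The profile is chosen so that $Z_2/Z_1$ does not depend on $\lambda$, while $1/Z_1$ is affine
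in $\lambda$.

\begin{lem}\label{lem:profile}
There are $\delta>0$ and a compact interval $\Lambda\subset(0,\infty)$ such that $M<0$ on
$\Lambda$ and $J(\lambda)=b(\lambda-\lambda_*)$, with $b>0$ and $\lambda_*$ in the interior
of $\Lambda$.
\end{lem}

\begin{proof}
Let $w=Z_2/Z_1$. Since $Z_1'/Z_1^2=\al^{-2}+3\lambda\al^{-4}$, the substitution $s=1/\al$
gives
\[
J(\lambda)=4\int_0^\infty\frac{w}{(1+w^2)^2}\,(1+3\lambda s^2)\,ds,\qquad
w=(s^2-1)e^{-\delta/s^2}.
\]
So $J$ is affine. For $\delta\le1$ and $\lambda$ bounded, the integrand is
$O((1+s)^{-4})$, so we may let $\delta\to0$ under the integral. We have
$2w/(1+w^2)^2=\im(w-i)^{-2}$ and $s^2-1-i=s^2+\omega^2$, where $\omega=2^{1/4}e^{-3\pi i/8}$
has positive real part. Therefore
\[
\lim_{\delta\to0}J(\lambda)=2\im\int_0^\infty\frac{1+3\lambda s^2}{(s^2+\omega^2)^2}\,ds
=\frac\pi2\im\Big(\frac1{\omega^3}+\frac{3\lambda}{\omega}\Big)
=\frac{\pi}{2^{7/4}}\Big(3\sqrt2\,\lambda\cos\frac\pi8-\sin\frac\pi8\Big).
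\]
The limit has positive slope and a positive zero $\lambda_0$. With
$\Lambda=[\lambda_0/2,2\lambda_0]$, the claim about $J$ holds for all small $\delta$.

The integrand of $M$ is even. Uniformly in $\lambda\in\Lambda$ and $\delta$, it is bounded on
$[0,2]$ and is at most $-c\al^2e^{-\delta\al^2}$ for $\al\ge2$. Hence $M\to-\infty$ uniformly
on $\Lambda$ as $\delta\to0$.
\end{proof}

Fix these $\delta$ and $\Lambda$. Our initial data are
\begin{equation}\label{wave}
z(\al)=\ep Z(\al/\ep),\qquad\lambda\in\Lambda .
\end{equation}
They are admissible for small $\ep$, because $Z_1-\al=-\lambda\al/(\al^2+\lambda)$,
$Z_1'=\al^2(\al^2+3\lambda)/(\al^2+\lambda)^2$ and $Z_2'(0)=1/\lambda$. By \eqref{V}, the
number $V$ has the sign of
\begin{equation}\label{W}
W(\lambda,h,\K):=\ep\lambda V=J(\lambda)+\ep^2\int_\RR E(\ep Z)\,Z_2'\,d\al ,
\end{equation}
which is a smooth function of its arguments.

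\begin{lem}\label{lem:exp}
As $\ep\to0$, uniformly on $\Lambda\times Q$,
\[
W=J+\ep^4\sigma M+O(\ep^5),\qquad
\partial_\K W=\ep^4M\,\partial_\K\sigma+O(\ep^5),\qquad
\partial_\lambda W=b+O(\ep^2).
\]
\end{lem}

\begin{proof}
The function $E$ is even in $\mu$ and has bounded derivatives. Since $H$ is harmonic,
$\partial_\mu^2E(0,0)=-\sigma$. Taylor's formula gives
\[
E(\mu,\nu)=\Pi(\nu)-\tfrac12\sigma\mu^2+O(|\mu|^3+|\nu|^3)
\]
for some polynomial $\Pi$. Now $\int\Pi(\ep Z_2)Z_2'=0$, because the integrand is an exact
derivative, and $\int Z_1^2Z_2'=-2M$ by parts. The remainder is integrable against $Z_2'$,
which has Gaussian decay. This proves the first formula. The same computation with
$\partial_\K E$ in place of $E$ proves the second. The third follows by differentiating
\eqref{W}, since $\partial_\lambda Z$ is bounded and $\partial_\lambda Z_2'$ is integrable.
\end{proof}

\begin{prop}\label{prop}
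In the plane or in the strip, let $k$ be a smooth function on a compact interval $I$ such
that $(h,k(h))$ is allowed for all $h\in I$. For every small $\ep$ there is a smooth function
$\lambda:I\to\Lambda$ such that the curve \eqref{wave} with $\lambda=\lambda(h)$ satisfies
\[
\sgn V=\sgn\big(k(h)-\K\big)\qquad(h\in I,\ |\K|\le1).
\]
This curve recoils for $\K<k(h)$ and turns for $\K>k(h)$. If $|k(h)|>1$, it does so
unconditionally.
\end{prop}

\begin{proof}
Take $Q=\{(h,\K):h\in I,\ |\K|\le\max(1,|k(h)|)\}$. By Lemmas \ref{lem:kernel},
\ref{lem:profile} and \ref{lem:exp}, for small $\ep$ we have
\[
\partial_\lambda W>0,\qquad\partial_\K W<0\qquad\text{on }\Lambda\times Q,
\]
and $W$ has opposite signs at the two ends of $\Lambda$. So $W(\cdot,h,k(h))$ has a unique
zero $\lambda(h)$, which is smooth by the implicit function theorem. The function
$\K\mapsto W(\lambda(h),h,\K)$ is strictly decreasing and vanishes at $k(h)$, which gives the
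sign of $V$. If $|k(h)|>1$, then $|V|$ is bounded below for $\K\in[-1,1]$. Lemma
\ref{lem:crit} completes the proof.
\end{proof}

\subsection{The homogeneous case}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\K=0$. In the strip, $W(\lambda_*)=\frac7{60}\ep^4M(\lambda_*)+O(\ep^5)$ is negative for
small $\ep$. Fix such an $\ep$. For all $\lambda$ slightly larger than $\lambda_*$ we still
have $W<0$ in the strip, whereas $W=J(\lambda)>0$ in the plane. Apply Lemma \ref{lem:crit}.
\end{proof}

\subsection{The inhomogeneous, unconfined case}\label{sec:unconf}

This subsection is not used in the proof of Theorem \ref{t4}.

\begin{proof}[Proof of Theorem \ref{t3}]
Apply Proposition \ref{prop} with a constant $k$. The three families correspond to
$k\in[-2,-1)$, $k\in(0,1)$ and $k\in(-1,0)$, and $K^*=k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Take $Q=\{h\}\times[-2,2]$. In the cylinder,
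\[
\Gamma=\tfrac12\log\big(\cosh(y-\nu)-\cos X\big)
-\tfrac\K2\log\big(\cosh(y+\nu+2h)-\cos X\big).
\]
So $H$ is holomorphic, with bounded derivatives, in $U\cap\{|\re X|<4\}$. The Fourier series
of the second logarithm gives $\partial_\K\sigma=\sum_{n\ge1}n^3e^{-2nh}>0$.

With $\al_1=\ep^{-1}\sin\ep\al$ and $\al_2=2\ep^{-1}\sin(\ep\al/2)$, replace \eqref{Z} by
\[
Z_1^\ep=\al-\frac{\lambda\al_1}{\al_2^2+\lambda},\qquad
Z_2^\ep=\frac{\al_1(1-\al_2^2)}{\al_2^2+\lambda}\,e^{-\delta\al_2^2},
\]
and let $z=\ep Z^\ep(\al/\ep)$. Then $z-(\al,0)$ is odd, analytic, $2\pi$-periodic and
$O(\ep)$. For $|\al|\le\pi/\ep$ we have $|\al_1|\le|\al_2|$ and
$2|\al|/\pi\le|\al_2|\le|\al|$. Hence, on this interval and uniformly in small $\ep$ and
$\lambda\in\Lambda$,
\begin{equation}\label{dom}
\begin{gathered}
(Z_1^\ep)'=\frac{(1+\lambda\ep^2/2)\,\al_2^2}{\al_2^2+\lambda}
+\frac{2\lambda\al_1^2}{(\al_2^2+\lambda)^2}\asymp\min(\al^2,1),\\
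|Z^\ep|\asymp|\al|,\qquad|Z_2^\ep|+|(Z_2^\ep)'|\le Ce^{-c\al^2}.
\end{gathered}
\end{equation}

Lemma \ref{lem:crit} holds for this curve, with the integrals in \eqref{V} taken over
$[-\pi,\pi]$. Indeed, use periodic functions with the norm $\sup(|u|+|u'|)$ and integrate over
$|\re(\beta-\al)|\le\pi$. There \eqref{kb} holds and gives $|F|+|\partial_\al F|\le C/d$, hence
\eqref{ck}. In the computation of $V_0$, periodicity lets us take contours with endpoints
$\pm\pi$, and the exact derivative drops out because $z_2(\pm\pi)=0$.

The first two formulas of Lemma \ref{lem:exp} also hold, by the same proof and \eqref{dom},
with $J$ and $M$ replaced by the corresponding integrals of $Z^\ep$ over $|\al|\le\pi/\ep$.
By \eqref{dom} and dominated convergence, these tend to $J$ and $M$ uniformly on $\Lambda$. So
for small $\ep$ we have $\partial_\K W<0$, and $W$ has opposite signs at the ends of $\Lambda$.
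For each $k\in[-2,2]$, the intermediate value theorem gives $\lambda$ with $W(\lambda,h,k)=0$.
Then $\sgn V=\sgn(k-\K)$, and we conclude as in Theorem \ref{t3}.
\end{proof}

\subsection{The inhomogeneous, confined case}

\begin{proof}[Proof of Theorem \ref{t4}]
Apply Proposition \ref{prop} in the strip with $I=[0.25,1.25]$ and
\[
k(h)=\frac{6s}{\sqrt{25s^2+11}},\qquad s=14-20h .
\]
This is allowed, since $|k|<6/5$ gives $2h|k(h)|<3<\pi$. The function $k$ is strictly
decreasing, and
\[
k(0.65)=1,\qquad k(0.7)=0,\qquad k(0.75)=-1 .
\]
The resulting curve therefore recoils unconditionally for $h<0.65$ and turns unconditionally
for $h>0.75$. The permeabilities help the formation of singularities for $0.65<h<0.7$ and
prevent it for $0.7<h<0.75$. These four ranges contain those of part (a). Part (b) holds with
$\K(h)=k(h)$ for $0.65<h<0.75$.
\end{proof}

\begin{rem}
Inserting \eqref{R} in \eqref{V} gives the double integral called $I_2$ in the arXiv version
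of \cite{GG}, except for one factor. We obtain $\xi\cosh((\pi-h)\xi)-\xi\cosh h\xi$ where that
paper has $\xi\cosh((\pi-h)\xi)+\xi\cosh h\xi-2\sinh(h\xi)\cot h$. The first expression
vanishes at $h=\pi/2$, as it must, since the lower layer then disappears. Both are positive
for $\xi>0$ and $0<h<\pi/2$, so the signs in the argument above are the same with either one.
\end{rem}

\begin{thebibliography}{10}

\bibitem{BCG}
L.~C. Berselli, D.~C\'ordoba, and R.~Granero-Belinch\'on.
Local solvability and turning for the inhomogeneous Muskat problem.
\emph{Interfaces Free Bound.}, 16:175--213, 2014.

\bibitem{CCFGL}
A.~Castro, D.~C\'ordoba, C.~Fefferman, F.~Gancedo, and M.~L\'opez-Fern\'andez.
Rayleigh--Taylor breakdown for the Muskat problem with applications to water waves.
\emph{Ann. of Math. (2)}, 175:909--948, 2012.

\bibitem{CG}
D.~C\'ordoba and F.~Gancedo.
Contour dynamics of incompressible 3-D fluids in a porous medium with different densities.
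\emph{Comm. Math. Phys.}, 273:445--471, 2007.

\bibitem{CGZ}
D.~C\'ordoba, J.~G\'omez-Serrano, and A.~Zlato\v{s}.
A note on stability shifting for the Muskat problem.
arXiv:1501.02694, 2015.

\bibitem{CGO}
D.~C\'ordoba, R.~Granero-Belinch\'on, and R.~Orive.
The confined Muskat problem: differences with the deep water regime.
\emph{Commun. Math. Sci.}, 12:423--455, 2014.

\bibitem{GS}
J.~G\'omez-Serrano.
Computer-assisted proofs in PDE: a survey.
arXiv:1810.00745, 2018.

\bibitem{GG}
J.~G\'omez-Serrano and R.~Granero-Belinch\'on.
On turning waves for the inhomogeneous Muskat problem: a computer-assisted proof.
\emph{Nonlinearity}, 27:1471--1498, 2014. arXiv:1311.0430.

\bibitem{N}
T.~Nishida.
A note on a theorem of Nirenberg.
\emph{J. Differential Geom.}, 12:629--633, 1977.

\bibitem{SSBF}
C.~Sulem, P.-L. Sulem, C.~Bardos, and U.~Frisch.
Finite time analyticity for the two and three dimensional Kelvin--Helmholtz instability.
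\emph{Comm. Math. Phys.}, 80:485--516, 1981.

\end{thebibliography}

\end{document}
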